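\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Sinf}{\mathbf{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Entropy cocycles and their uniqueness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
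We give a short, self-contained proof of Vigneaux's theorem on the first
cohomology of a finite information structure: under a nondegeneracy hypothesis,
every $1$-cocycle is a multiple of Shannon entropy or Tsallis $\alpha$-entropy
on each connected component. When laws are replaced by unnormalized weights,
three outputs yield the $2$-cocycle equation of the half-line. A mixed
derivative solves it for all $\alpha>0$ at once, with no appeal to symmetry, and
one induction carries the result to all laws. We also correct the statement for
restricted families of laws: observables that are deterministic under every
admissible law must be discarded before the components are counted.
\end{abstract}

\tableofcontents

\section{Introduction}

The chain rule has been used to characterize entropy since \citet{Shannon1948}.
\citet{Baudot2015} recognized it as a $1$-cocycle condition and showed that
Shannon entropy generates the resulting cohomology group for sufficiently rich
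families of partitions. \citet[Thm.~1.3.2]{Vigneaux2020} extended this to
abstract categories of observables and to the Tsallis entropies.

This article gives a simpler proof of the latter theorem. The cocycles are
determined using only calculus and elementary properties of Lebesgue measure.
No result on functional equations or on information cohomology is assumed.

\subsection{Entropies and their functional equations}

Fix $\alpha>0$. For $t\geq0$, set $\eta(t)=-t\log t$ if $\alpha=1$ (with
$\eta(0)=0$), and $\eta(t)=(t^\alpha-t)/(1-\alpha)$ otherwise. The
$\alpha$-entropy of a law $P$ on the outputs of an observable $X$ is
\[
S_\alpha[X](P)=\sum_x\eta(P(x)).
\]
It vanishes only on Dirac laws. For every $\alpha$ and all $t>0$, $p\geq 0$,
\begin{equation}\label{eq:eta}
\eta(tp)=t^\alpha\eta(p)+p\,\eta(t),\qquad \eta''(t)=-\alpha t^{\alpha-2}.
\end{equation}

The proof in \citep{Vigneaux2020} has an analytic part and a combinatorial part.
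The first rests on the measurable solutions of
\[
u(1-x)+(1-x)^\alpha u\Big(\frac{y}{1-x}\Big)
=u(y)+(1-y)^\alpha u\Big(\frac{1-x-y}{1-y}\Big).
\]
For $\alpha=1$ they are taken from \citet{Kannappan1973}. For $\alpha\neq1$ they
are taken from \citet{Bennequin2020}, who show that $u$ is smooth, prove the
symmetry $u(x)=u(1-x)$ by means of the modular group, and then apply a theorem
of \citet{Daroczy1970}.\footnote{Equations of this type with several unknown
functions have also been studied, see e.g.\ \citep{Kannappan1978}.} The second
part applies this solution all along a lattice path, matches the constants so
obtained, derives two recursions, and sums them separately for $\alpha=1$ and
$\alpha\neq1$. We know of no other proof at this level of generality.

Our argument needs neither the symmetry theorem nor Dar\'oczy's theorem, and
finds the cocycles without distinguishing values of $\alpha$. It solves the
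functional equation at a single vertex of the path. After subtracting a multiple
of entropy we only have to propagate zeros along the path, so the matching of
constants and the summations disappear too.

The analytic tools are classical. Rewriting an entropy equation as a homogeneous
$2$-cocycle equation is a known device \citep{Aczel1975,Kontsevich2002}; for the
symmetric solutions of the latter see \citep{Jessen1968}. Unnormalized measures
are used by \citet{Baez2011}. They also appear, together with differential
operators, in the work of \citet{Lazovskiy2026} on higher information
cohomology, which quotes Vigneaux's theorem in degree one. Our passage from
measurability to smoothness is the method of \citet{Tverberg1958},
\citet{Lee1964} and \citet{Kannappan1973}, and differentiable solutions of the
$2$-cocycle equation were already studied by \citet{Kurepa1956}. What we
contribute is the shorter route through these tools, the backward induction of
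Proposition~\ref{prop:local}, and the correction explained in
Section~\ref{sec:statement}.

\subsection{Observables and laws}

The following notions are those of \citep{Vigneaux2020}. A \emph{finite
information structure} $(\Sinf,\sE)$ consists of a poset $\Sinf$ of observables,
with terminal object $\top$, and a functor $\sE$ from $\Sinf$ to finite sets and
surjections, with $|\sE_\top|=1$. An arrow $Z\to X$ is read ``$Z$ refines $X$''.
Any $X,Y$ with a common refinement are required to have a meet $XY$, and
$\sE_{XY}\to\sE_X\times\sE_Y$ must be injective. We treat this map as an
inclusion.

An \emph{adapted probability functor} $\sQ$ selects a set $\sQ_Z$ of probability
laws on each $\sE_Z$, subject to two conditions. If $Z\to X$ and $P\in\sQ_Z$,
then the marginal $X_*P$ lies in $\sQ_X$, and the conditional law $P|_{X=x}$
lies in $\sQ_Z$ whenever $X_*P(x)>0$. Each $\sQ_Z$ carries the Borel
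$\sigma$-algebra induced from $\Rr^{\sE_Z}$.

\subsection{The cohomological characterization}\label{sec:statement}

A $1$-cochain with coefficients in the functional module $\sF_\alpha(\sQ)$ is a
family of measurable functions $f[X]:\sQ_X\to\Rr$. It is a \emph{cocycle} if
\begin{equation}\label{eq:cocycle}
f[XY](P)=f[X](X_*P)+\sum_{x:\,X_*P(x)>0}(X_*P(x))^\alpha\,
f[Y]\big(Y_*(P|_{X=x})\big)
\end{equation}
whenever $XY$ exists and $P\in\sQ_{XY}$. A $0$-cochain is a constant $K$, with
coboundary
\begin{equation}\label{eq:coboundary}
(\delta K)[X](P)=K\Big(\sum_xP(x)^\alpha-1\Big)=(1-\alpha)K\,S_\alpha[X](P).
\end{equation}
The group $H^1(\Sinf,\sF_\alpha(\sQ))$ is the space
$Z^1(\Sinf,\sF_\alpha(\sQ))$ of cocycles modulo these coboundaries. The appendix
checks that this agrees with its definition as a derived functor.

Let $\Sinf^*$ be the full subcategory of those $X$ with $|\sE_X|>1$. Let
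$\Sinf^+\subset\Sinf^*$ be the full subcategory of those $X$ for which $\sQ_X$
contains a non-Dirac law, that is, $S_\alpha[X]\neq0$. We write $\pi_0$ for the
set of connected components. An observable is \emph{nontrivially reducible} if
it is a nondegenerate product in the sense of Definition~\ref{def:nondeg}.

\begin{theorem}\label{thm:main}
Consider a finite information structure $(\Sinf,\sE)$ and an adapted probability
functor $\sQ$ with surjective marginalizations. Assume that each object of
$\Sinf^*$ is refined by a nontrivially reducible one. For
$\Lambda=(\lambda_{\mathbf C})\in\Rr^{\pi_0(\Sinf^+)}$, put
\[
S^\Lambda_\alpha[X]=
\begin{cases}
\lambda_{\mathbf C}\,S_\alpha[X]&\text{if $X$ lies in the component $\mathbf C$ of $\Sinf^+$},\\
0&\text{if $X$ is not in $\Sinf^+$}.
\end{cases}
\]
Then $\Lambda\mapsto S_\alpha^\Lambda$ is a linear isomorphism onto
$Z^1(\Sinf,\sF_\alpha(\sQ))$. The coboundaries correspond to $0$ if $\alpha=1$,
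and to the diagonal $\Delta$ otherwise. Consequently,
\[
H^1(\Sinf,\sF_1(\sQ))\cong\Rr^{\pi_0(\Sinf^+)},\qquad
H^1(\Sinf,\sF_\alpha(\sQ))\cong\Rr^{\pi_0(\Sinf^+)}/\Delta\quad(\alpha\neq1).
\]
\end{theorem}

This is Vigneaux's theorem, under his hypotheses, except that his conclusion has
$\Sinf^*$ in place of $\Sinf^+$. The two categories are equal when all laws are
allowed, and more generally when each $\sQ_X$ contains a law of full support.
His proof uses this equality tacitly, when it cancels a factor $S_\alpha[Y]$.

In general the change is forced. His map $\Rr^{\pi_0(\Sinf^*)}\to Z^1$ is ours
preceded by the pullback along $\pi_0(\Sinf^+)\to\pi_0(\Sinf^*)$. Hence
Theorem~\ref{thm:main} gives his statement whenever this last map is bijective,
and refutes it otherwise. In other words, we obtain the original statement in
every case in which it is true. Example~\ref{ex:counter} shows that it can fail.

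\section{Probabilistic cocycles}

\subsection{Weights}

A \emph{weight} on $Z$ is a measure $\mu=tP$ with $t\geq0$ and $P\in\sQ_Z$; its
mass is $|\mu|=t$. We extend every cochain to weights by
\[
f[Z](tP)=t^\alpha f[Z](P).
\]
Given $Z\to X$ and $x\in\sE_X$, let $\mu_x$ be the measure equal to $\mu$ on the
fiber over $x$ and to zero elsewhere. It is a weight because $\sQ$ is adapted.
The cocycle condition \eqref{eq:cocycle} now reads
\begin{equation}\label{eq:hom}
f[XY](\mu)=f[X](X_*\mu)+\sum_{x\in\sE_X}f[Y](Y_*\mu_x).
\end{equation}

By \eqref{eq:eta}, the extension of entropy is
\begin{equation}\label{eq:entropy}
S_\alpha[Z](\mu)=\sum_z\eta(\mu(z))-\eta(|\mu|).
\end{equation}
Since $Y$ separates the points of each fiber of $\sE_{XY}\to\sE_X$, the
right-hand side of \eqref{eq:hom} telescopes to the left-hand side when
$f=S_\alpha$. So $S_\alpha$ is a cocycle.

\begin{lem}[Grouping]\label{lem:group}
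Let $f$ be a cocycle, $Z\to X$ an arrow, and $\mu$ a weight on $Z$. Then
\begin{equation}\label{eq:group}
f[Z](\mu)=f[X](X_*\mu)+\sum_{x\in\sE_X}f[Z](\mu_x).
\end{equation}
Moreover, $f[Z]$ vanishes on point masses, and $f[Z](\mu)=f[X](X_*\mu)$ if $X$
separates the points of the support of $\mu$.
\end{lem}

\begin{proof}
Equation \eqref{eq:group} is \eqref{eq:hom} with $Y=Z$. For $X=Z$ and a point
mass $\mu$, it says $f[Z](\mu)=2f[Z](\mu)$. In the last assertion, each $\mu_x$
is a point mass or zero.
\end{proof}

\subsection{The functional equation}

Put $h(a,b)=\eta(a)+\eta(b)-\eta(a+b)$. By \eqref{eq:eta}, this function is
homogeneous of degree $\alpha$.

\begin{prop}\label{prop:equation}
Suppose that $F:(0,\infty)^2\to\Rr$ satisfies $F(ta,tb)=t^\alpha F(a,b)$ and
\begin{equation}\label{eq:F}
F(a,b)+F(a+b,c)=F(b,c)+F(a,b+c)
\end{equation}
for all $a,b,c,t>0$. If $\varphi=F(1,\cdot)$ is measurable, then $F=\lambda h$
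for some $\lambda\in\Rr$.
\end{prop}

\begin{proof}
\emph{Smoothness.} For $a=1$, the equation is
\begin{equation}\label{eq:phi}
\varphi(b)=\varphi(b+c)+b^\alpha\varphi\Big(\frac cb\Big)
-(1+b)^\alpha\varphi\Big(\frac c{1+b}\Big).
\end{equation}
Fix $N\geq2$, and take $M$ so large that $B=\{t\in(0,2N]:|\varphi(t)|>M\}$ has
Lebesgue measure $|B|<1/(2N+2)$. Let $b\in[1/N,N]$. For $c\in[1,2]$, the three
arguments on the right of \eqref{eq:phi} lie in $(0,2N]$. The values of $c$ that
put one of them in $B$ form a set of measure at most $(1+b+(1+b))|B|<1$. Any
other $c\in[1,2]$ gives $|\varphi(b)|\leq3(1+N)^\alpha M$.

Thus $\varphi$ is locally bounded, and $\Phi(t)=\int_1^t\varphi$ is continuous
on $(0,\infty)$. Integrating \eqref{eq:phi} over $c\in[1,2]$, we get
\[
\varphi(b)=\Big[\Phi(b+c)+b^{\alpha+1}\Phi\Big(\frac cb\Big)
-(1+b)^{\alpha+1}\Phi\Big(\frac c{1+b}\Big)\Big]_{c=1}^{c=2}.
\]
If $\Phi$ is $C^r$, then so is $\varphi$, and therefore $\Phi$ is $C^{r+1}$.
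Hence $F(a,b)=a^\alpha\varphi(b/a)$ is smooth.

\emph{Solution.} Let $D=\partial_1\partial_2F$. Applying $\partial_a\partial_c$
to \eqref{eq:F} gives
\[
D(a+b,c)=D(a,b+c).
\]
So $D$ depends only on the sum of its arguments. Being homogeneous of degree
$\alpha-2$, it equals $\lambda\alpha(a+b)^{\alpha-2}=\lambda\,\partial_1\partial_2h$
for some $\lambda$. It follows that $(F-\lambda h)(a,b)=p(a)+q(b)$ with $p,q$
smooth. Since $h$ also solves \eqref{eq:F},
\[
p(a+b)-p(b)=q(b+c)-q(b).
\]
Differentiation in $a$ gives $p'=0$, and in $c$ gives $q'=0$. Thus $F-\lambda h$
is constant, and it is zero by homogeneity.
\end{proof}

\subsection{Local form of the cocycles}

Equation \eqref{eq:F} compares the two ways of grouping three outputs.

\begin{lem}[Three outputs]\label{lem:three}
Let $Z=XY$, and take $x\neq x'$ in $\sE_X$ and $y\neq y'$ in $\sE_Y$. Suppose
that three points of $\{x,x'\}\times\{y,y'\}$ lie in $\sE_Z$ and that $\sQ_Z$
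contains every law on them. For each cocycle $f$ there is $\lambda\in\Rr$ such
that $f[X]=\lambda S_\alpha[X]$ on weights supported in $\{x,x'\}$, and
$f[Y]=\lambda S_\alpha[Y]$ on weights supported in $\{y,y'\}$.
\end{lem}

\begin{proof}
After renaming, the points are $u=(x,y)$, $v=(x,y')$ and $w=(x',y')$. Set
$F(a,b)=f[Z](a\delta_u+b\delta_w)$, a Borel function homogeneous of degree
$\alpha$. The observable $X$ separates $w$ from $u$ and from $v$, while $Y$
separates $u$ from $v$ and from $w$. By Lemma~\ref{lem:group},
\begin{align*}
F(a,b)&=f[X](a\delta_x+b\delta_{x'})=f[Z](a\delta_v+b\delta_w),\\
F(a,b)&=f[Y](a\delta_y+b\delta_{y'})=f[Z](a\delta_u+b\delta_v).
\end{align*}
Now compute $f[Z](a\delta_u+b\delta_v+c\delta_w)$ with \eqref{eq:group}.
Grouping by $X$ gives $F(a+b,c)+F(a,b)$, and grouping by $Y$ gives
$F(a,b+c)+F(b,c)$. Hence $F=\lambda h$ by Proposition~\ref{prop:equation}. In
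view of \eqref{eq:entropy} and the vanishing on point masses, this is the claim.
\end{proof}

The next definition comes from \citep[Sec.~4.5]{Vigneaux2020}.

\begin{defi}\label{def:nondeg}
A product $XY$ is \emph{nondegenerate} if one can write
$\sE_X=\{x_1,\dots,x_k\}$ and $\sE_Y=\{y_1,\dots,y_l\}$, with $k,l\geq2$, and
find a path from $(1,1)$ to $(k,l)$ with steps $(1,0)$ and $(0,1)$, such that
the following hold.
\begin{enumerate}
\item[(N1)] For a step $(i,j)\to(i+1,j)$, every law in $\sQ_X$ supported in
$\{x_i,\dots,x_k\}$ is the marginal of a law in $\sQ_{XY}$ supported in a set
\[
\{(x_i,y)\}\cup\{(x_m,y'):i<m\leq k\},\qquad\text{where }\{y,y'\}=\{y_j,y_{j+1}\}.
\]
For a step $(i,j)\to(i,j+1)$, the same holds with the roles of $X$ and $Y$
exchanged.
\item[(N2)] For each vertex $(i,j)$ of the path with $i<k$ and $j<l$, the set
$\sQ_{XY}$ contains every law on some three points of
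$\{x_i,x_{i+1}\}\times\{y_j,y_{j+1}\}$.
\end{enumerate}
The symbols $x_{k+1}$ and $y_{l+1}$, which occur for steps along the boundary,
are left undefined in the original. We read them as $x_{k-1}$ and $y_{l-1}$; see
Remark~\ref{rem:boundary}.
\end{defi}

\begin{prop}\label{prop:local}
If $Z=XY$ is nondegenerate and $f$ is a cocycle, then
$f[Z]=\lambda S_\alpha[Z]$ for some $\lambda\in\Rr$.
\end{prop}

\begin{proof}
Let $(i_0,j_0)$ be the last vertex of the path with $i_0<k$ and $j_0<l$. Apply
Lemma~\ref{lem:three} to the three points that (N2) provides there, and consider
the cocycle $g=f-\lambda S_\alpha$. We show, going backwards along the path,
that at each vertex $(i,j)$
\begin{center}
$g[X]$ vanishes on weights supported in $\{x_i,\dots,x_k\}$, and\\
$g[Y]$ vanishes on weights supported in $\{y_j,\dots,y_l\}$.
\end{center}
At $(k,l)$ these weights are point masses. By symmetry, it suffices to treat a
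step $(i,j)\to(i+1,j)$, assuming the claim at $(i+1,j)$. Only the assertion
about $g[X]$ is new.

Note first that $g[Y]$ vanishes on weights supported in $\{y_j,y_{j+1}\}$. If
$j<l$, this is part of the induction hypothesis. If $j=l$, the path has reached
row $l$ before column $k$, so $j_0=l-1$, and it holds by the choice of
$\lambda$.

Let $\mu$ be a weight supported in $\{x_i,\dots,x_k\}$, and lift it by (N1) to a
weight $\nu=\nu_y+\nu_{y'}$ on $Z$. Then $\nu_y$ is concentrated at $(x_i,y)$,
and $X$ separates the points of the support of $\nu$. Lemma~\ref{lem:group}
gives
\[
g[X](\mu)=g[Z](\nu)=g[Y](Y_*\nu)+g[Z](\nu_y)+g[Z](\nu_{y'})
=0+0+g[X](X_*\nu_{y'}).
\]
The last term is zero, because $X_*\nu_{y'}$ is supported in
$\{x_{i+1},\dots,x_k\}$. This completes the induction.

At $(1,1)$ we obtain $g[X]=0$ and $g[Y]=0$, whence $g[Z]=0$ by \eqref{eq:hom}.
\end{proof}

\subsection{Computation of \texorpdfstring{$H^1$}{H1}}

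\begin{proof}[Proof of Theorem~\ref{thm:main}]
Marginalizations are surjective, so every refinement of an object of $\Sinf^+$
is in $\Sinf^+$. Hence those among $X$, $Y$, $XY$ that belong to $\Sinf^+$ lie
in one component, and $S_\alpha$ vanishes on the others. On these three objects
$S_\alpha^\Lambda$ therefore agrees with a single multiple of $S_\alpha$, so it
is a cocycle. The map $\Lambda\mapsto S_\alpha^\Lambda$ is linear, and it is
injective because $S_\alpha[X]\neq0$ for $X$ in $\Sinf^+$.

Conversely, let $f$ be a cocycle. Outside $\Sinf^+$ all laws are Dirac, so $f$
vanishes there. For any arrow $Z\to X$, equation \eqref{eq:group} for
$f-\lambda S_\alpha$ and the surjectivity of $\sQ_Z\to\sQ_X$ show that
\begin{equation}\label{eq:descent}
f[Z]=\lambda S_\alpha[Z]\quad\Longrightarrow\quad f[X]=\lambda S_\alpha[X].
\end{equation}
Each $X$ in $\Sinf^+$ has a nontrivially reducible refinement, so
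Proposition~\ref{prop:local} and \eqref{eq:descent} give
$f[X]=\lambda_XS_\alpha[X]$. The number $\lambda_X$ is unique, since
$S_\alpha[X]\neq0$. By \eqref{eq:descent} again, it takes the same value at both
ends of each arrow of $\Sinf^+$, hence it is constant on components. Thus
$f=S_\alpha^\Lambda$ for some $\Lambda$.

Finally, \eqref{eq:coboundary} shows that the coboundaries are zero if
$\alpha=1$, and are the multiples of $S_\alpha$ otherwise.
\end{proof}

\subsection{Degenerate cases}

This subsection justifies our formulation of the theorem and is not used in its
proof.

\begin{ex}[$\Sinf^+$ cannot be replaced by $\Sinf^*$]\label{ex:counter}
On $\Omega=\{00,01,10,11\}$, let $X$ and $Y$ be the partitions given by the two
coordinates, and let $W=\{\{10\},\Omega\setminus\{10\}\}$. The partitions
$\top,X,Y,W,XW,YW,XY$ form an information structure, whose outputs are the
parts. Let $\sQ$ consist of the marginals of all laws on $\{00,01,11\}$. It is
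adapted and has surjective marginalizations. The product $XY$ refines every
object and is nondegenerate: the three points give (N2), and the diagonal
$\{00,11\}$ gives (N1). However, $\sQ_W$ consists of one Dirac law.

Glue two copies of this structure along $W\to\top$. Two objects with a common
refinement lie in one copy and keep their meet, so the result is an information
structure that satisfies the hypotheses of Theorem~\ref{thm:main}. Here
$\Sinf^*$ is connected through $W$, whereas $\Sinf^+$ has two components. Since
$S_\alpha[W]=0$, there is a cocycle equal to $S_\alpha$ on the first copy and to
$0$ on the second. It is not a multiple of $S_\alpha$.
\end{ex}

\begin{remark}[Steps along the boundary]\label{rem:boundary}
The argument in \citep{Vigneaux2020} uses (N2) for every pair $\{x_i,x_{i+1}\}$
and every pair $\{y_j,y_{j+1}\}$, so it needs a path through $(k-1,l-1)$. One
could avoid the undefined symbols by ending the path there. That reading is
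covered by ours: three points of a square include a diagonal, so (N2) at
$(k-1,l-1)$ supplies (N1) for two further steps.

Two other readings do not work. If points with an undefined coordinate are
deleted, no product is nondegenerate. Indeed, the first step along the boundary
would have to lift a law with two atoms, provided by (N2), to a set that has no
point over one of them. If instead nothing is required of such steps,
Proposition~\ref{prop:local} becomes false. To see this, let $\sE_{XY}$ be the
union of $\{x_1,x_2\}\times\{y_1,y_2\}$ and $\{x_3,x_4\}\times\{y_1\}$, allow
the laws supported in either piece, and take the path through $(1,2)$. On the
structure $\{\top,X,Y,XY\}$, the cocycle condition leaves $f[XY]$ free on the
non-Dirac laws of the second piece.
\end{remark}

\section{Final remarks}

The proof uses (N2) only at the vertex $(i_0,j_0)$, so Theorem~\ref{thm:main}
remains true if that condition is imposed there alone. Likewise, measurability
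is used only on one segment of laws for each nondegenerate product. Once three
outputs have fixed the constant $\lambda$, the remaining values of the cocycle
follow algebraically from the chain rule.

\appendix
\section{The bar resolution}

For completeness, we recall why the cochains of Section~\ref{sec:statement}
compute the derived functor. The argument is that of
\citep[Sec.~3]{Vigneaux2020}.

Let $\sA_Z$ be the real algebra of the monoid $\{X:Z\to X\}$, and let
$\sF_\alpha(\sQ)(Z)$ be the space of measurable functions on $\sQ_Z$, extended
homogeneously to weights. These are presheaves, under inclusion and under
precomposition with marginalization respectively. The formula
$(X.\psi)(\mu)=\sum_x\psi(\mu_x)$ defines an action, because the fibers of $XY$
are the nonempty intersections of fibers of $X$ and of $Y$. It is natural in
$Z$, because restriction to a fiber commutes with marginalization. So
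$\sF_\alpha(\sQ)$ is an $\sA$-module. For any $\sA$-module $\sN$, information
cohomology is defined as $H^\bullet(\Sinf,\sN)=\Ext^\bullet_{\sA}(\Rr,\sN)$,
where $\Rr$ is the constant presheaf with trivial action.

Let $\sB_\bullet(Z)\to\Rr$ be the bar complex of the monoid above. Its term
$\sB_n(Z)$ is free over $\sA_Z$ on the symbols $[X_1|\dots|X_n]$ with $Z\to X_i$
for all $i$. It is exact, with contracting homotopy
$X_0[X_1|\dots|X_n]\mapsto[X_0|X_1|\dots|X_n]$. A symbol occurs over $Z$ exactly
when $Z\to X_1\cdots X_n$. Therefore
\[
\Hom_{\sA}(\sB_n,\sN)=\prod_{(X_1,\dots,X_n)}\sN(X_1\cdots X_n),
\]
where the product runs over tuples with a common refinement, and equals
$\sN(\top)$ for $n=0$. This functor is exact in $\sN$, so $\sB_\bullet$ is a
projective resolution and computes $\Ext$. The first two differentials are
\[
(\delta K)[X]=X.K-K,\qquad(\delta f)[X|Y]=X.f[Y]-f[XY]+f[X].
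\]
For $\sN=\sF_\alpha(\sQ)$ they give \eqref{eq:coboundary} and
\eqref{eq:cocycle}.

\end{document}
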